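\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\kk}{\Bbbk}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\sh}{\operatorname{sh}}
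\newcommand{\rl}{\overline{\lambda}}
\newcommand{\pD}{{}^{\rm p}D}
\newcommand{\pH}{{}^{\rm p}H}
\newcommand{\ptau}{{}^{\rm p}\tau}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Decomposition of Lyubeznik tables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{13D45, Secondary: 13F55, 13H10, 14B15}
\keywords{Lyubeznik tables, local cohomology, E-depth, Stanley-Reisner rings, Cohen-Macaulay domains}

\begin{document}

\begin{abstract}
We determine which arrays of integers are Lyubeznik tables of local rings containing a field. In dimension $d$, they are the tables obtained from the trivial one by adding copies of $\binom{d+1}{3}$ elementary tables. They are also the integer solutions of an explicit system of linear inequalities, and each of them comes from a Stanley-Reisner ring. We then characterize the tables of rings of given E-depth in positive characteristic, of rings with Serre's condition $(S_r)$, of analytically irreducible domains, and of normal domains. Over $\CC$, the only restriction that the Cohen-Macaulay property places on a Lyubeznik table is the vanishing of three diagonals outside the last column.
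\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be a Noetherian local ring of dimension $d$ containing a field, and write its completion as $S/I$, where $(S,\m,\kk)$ is a power series ring in $n$ variables. The \emph{Lyubeznik numbers}
\[
\lambda_{i,j}(R)=\dim_\kk \Ext^i_S(\kk,H^{n-j}_I(S)), \qquad 0\leq i\leq j\leq d,
\]
are finite and depend only on $R$ \cite{HS,Lyu}. They form the \emph{Lyubeznik table} $\lambda(R)$. In this article we determine which tables occur.

The starting point is the work of Caviglia and De Stefani \cite{CDS} on a question of Erman, which asks for the extremal rays and the supporting hyperplanes of the cone of graded local cohomology tables (see also \cite{DSS,Meng}). They answer it for modules of large E-depth, that is, for modules whose $\Ext$ modules have very little local cohomology. The local cohomology of these $\Ext$ modules is what the Lyubeznik table records. Indeed, if $S$ is a polynomial ring and $R=S/I$ is a Stanley-Reisner ring \cite[Corollary 3.10]{Yan}, or a standard graded $F$-pure ring \cite{DGN}, then
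\begin{equation}\label{eq Yanagawa}
\lambda_{i,j}(R)=\dim_\kk H^i_\m\big(\Ext^{n-j}_S(R,S(-n))\big)_0 .
\end{equation}
We do not return to the graded cone here. We solve the corresponding problem for Lyubeznik tables, with no assumption on the E-depth, and we describe the tables themselves rather than their rational multiples.

The possible Lyubeznik tables are known for $d\leq 2$ \cite{Wal,Kaw}, and their shapes in small dimension are studied in \cite{RWZ}. In arbitrary dimension there are descriptions of $\lambda_{d,d}$ \cite{Zha}, and of the whole table for isolated singularities \cite{GLS,BB} and generic determinantal rings \cite{LR}. The spectral sequence for iterated local cohomology has long been used to constrain the table. It gives an Euler characteristic formula \cite{AM} and restrictions on the positions of the non-zero entries \cite{AMY}. Our first result says that there are no constraints beyond those of this spectral sequence.

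Let $e_{i,j}$ be the table with a $1$ in position $(i,j)$ and zeros elsewhere. The \emph{elementary tables} of size $d$ are
\[
T^q_{a,b}=e_{a,\,a+q}+e_{b,\,b+q+1}, \qquad q\geq 0,\quad 0\leq b\leq a-2,\quad a+q\leq d .
\]

\begin{theoremx}[see Theorems \ref{thm decomposition} and \ref{thm hyperplanes}]\label{THM A}
Let $\lambda=(\lambda_{i,j})_{0\leq i\leq j\leq d}$ be a table of integers. The following are equivalent:
\begin{enumerate}[(a)]
\item $\lambda$ is the Lyubeznik table of a $d$-dimensional local ring containing a field.
\item $\lambda-e_{d,d}$ is a sum of elementary tables of size $d$.
\item $\lambda-e_{d,d}$ has non-negative entries and satisfies the linear inequalities \eqref{eq inequalities}.
\item There is a simplicial complex $\Delta$ such that $\lambda=\lambda(\kk[\Delta])$ for every field $\kk$.
\end{enumerate}
\end{theoremx}

In particular, the set of Lyubeznik tables does not depend on the characteristic. In Section \ref{Section Edepth} we show how the E-depth selects the elementary tables that may appear.

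\begin{theoremx}[see Theorem \ref{thm Edepth}]
Let $0\leq t\leq d$. A Lyubeznik table of size $d$ comes from a ring of positive characteristic and E-depth at least $t$ if and only if its first $t$ rows vanish.
\end{theoremx}

We then turn to more restrictive classes of rings. We say that a table of size $d$ satisfies condition $(V_s)$ if
\[
\lambda_{i,j}=0 \quad\text{ whenever } j<d \text{ and } j-i<s .
\]
Let $\kk$ be $\CC$, or an algebraically closed field of characteristic $p>0$. We call a local ring \emph{geometric} if it is the local ring of a $\kk$-scheme of finite type at a closed point.

\begin{theoremx}[see Theorems \ref{thm Serre} and \ref{thm domains}]\label{THM C}
A Lyubeznik table of size $d$ is the table of a geometric local ring in one of the classes below if and only if it satisfies the corresponding condition.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|c|c}
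 & characteristic $p$ & $\kk=\CC$\\ \hline
equidimensional with $(S_r)$, $r\geq 1$ & $(V_r)$ & $(V_{\min\{r,3\}})$\\
analytically irreducible domain & $(V_1)$, $\lambda_{d,d}=1$ & $(V_1)$, $\lambda_{d,d}=1$\\
normal domain & $(V_2)$ & $(V_2)$\\
Cohen-Macaulay ring & $\lambda=e_{d,d}$ & $(V_3)$\\
normal Cohen-Macaulay domain & $\lambda=e_{d,d}$ & $(V_3)$
\end{tabular}
\end{center}
\end{theoremx}

These conditions are necessary by known theorems \cite{PS,Ogu,Var,DT,Zha}; what is new is that they suffice. In characteristic zero, determinantal rings show that the table of a Cohen-Macaulay ring need not be trivial. Theorem \ref{THM C} shows that it can be as complicated as that of an arbitrary ring: any Lyubeznik table reappears, three columns to the right, in the table of a normal Cohen-Macaulay domain. We obtain these domains in Section \ref{Section domains} by contracting families of rational curves inside general complete intersections.

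\section{Lyubeznik tables: definitions and basic properties}\label{Section basics}

A \emph{table of size $d$} is an array $(a_{i,j})$ whose entries vanish unless $0\leq i\leq j\leq d$. The index $i$ labels rows and $j$ labels columns. The \emph{$q$-th diagonal} consists of the positions with $j-i=q$. Sums of elementary tables may be empty and may have repeated terms. We let $\sh$ be the linear operator with $\sh(e_{i,j})=e_{i,j+1}$, so that $\sh(T^q_{a,b})=T^{q+1}_{a,b}$. For a ring $R$ of dimension $d$ we set $\rl(R)=\lambda(R)-e_{d,d}$. The table of a graded ring is that of its localization at the homogeneous maximal ideal.

In this section $(S,\m)$ is a power series ring in $n$ variables over a field, and $E=H^n_\m(S)$. For a closed subset $X=V(I)$ of $\Spec(S)$ we write
\[
L(X)=\RR\Gamma_I(S)[n], \qquad L^j(X)=H^{-j}(L(X))=H^{n-j}_I(S),
\]
and $\lambda(X)=\lambda(S/I)$. By \cite{HS,Lyu} we have
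\[
H^i_\m(L^j(X))\cong E^{\oplus\lambda_{i,j}(X)},
\]
and this module is zero unless $0\leq i\leq j\leq \dim(X)$. For an Artinian $S$-module $N$, let $\rho(N)$ be the rank of its Matlis dual. The function $\rho$ is additive on short exact sequences, and $\rho(E)=1$.

Let $d=\dim(X)$. The spectral sequence
\begin{equation}\label{eq ss}
E_2^{i,n-j}=H^i_\m(L^j(X))\Longrightarrow H^{n+i-j}_\m(S)
\end{equation}
has an edge map $\varepsilon_X\colon H^d_\m(L^d(X))\to E$, which is compatible with inclusions of closed subsets of dimension $d$. If $X$ is a complete intersection, then $L^j(X)=0$ for $j\ne d$, so $\varepsilon_X$ is an isomorphism and $\lambda(X)=e_{d,d}$. The next lemma is a form of Lyubeznik's result that $\lambda_{d,d}\neq 0$.

\begin{lemma}\label{lemma edge}
The map $\varepsilon_X$ is surjective.
\end{lemma}
\begin{proof}
Let $R=S/I$, let $D=\RR\Hom_S(R,S)[n]$ be its dualizing complex, and let $K=H^{-d}(D)$. The natural map $D\to S[n]$ factors through $L(X)$. Hence the composition $H^d_\m(K)\to H^0_\m(D)=\Hom_S(R,E)\subseteq E$ factors through $\varepsilon_X$. By local duality, the first of these maps is dual to the homothety $R\to\Hom_R(K,K)$, which is not zero. So the Matlis dual of $\varepsilon_X$ is a non-zero map from $S$ to a free module. Such a map is injective.
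\end{proof}

\begin{proposition}\label{prop necessary}
If $R$ is a local ring of dimension $d$ containing a field, then $\rl(R)$ is a sum of elementary tables of size $d$.
\end{proposition}
\begin{proof}
We apply $\rho$ to \eqref{eq ss}, and label the term $E_r^{i,n-j}$ by the position $(i,j)$. For $r\geq 2$, the differential $d_r$ goes from $(i,j)$ to $(i+r,j+r-1)$. If it is not zero, these are the two positions of $T^q_{a,b}$, where $b=i$, $a=i+r$ and $q=j-i-1$. Here $q\geq 0$ and $a+q\leq d$, because the target is a position of a table of size $d$. Let $c^q_{a,b}$ be the value of $\rho$ on the image of this differential. By additivity,
\[
\lambda(R)=\big(\rho(E_\infty^{i,n-j})\big)_{i,j}+\sum c^q_{a,b}\,T^q_{a,b}.
\]
By Lemma \ref{lemma edge}, the only non-zero term of $E_\infty$ is $E_\infty^{d,n-d}=E$.
\end{proof}

Most of our constructions control only the modules $L^j(X)$ with $j<d$, together with the complex that they form. We show next that this determines the last column as well. For a complex $C$, we write $C^{<d}$ for the truncation $\tau^{>-d}C$, which keeps the cohomology modules $H^{-j}(C)$ with $j<d$.

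\begin{lemma}\label{lemma shift}
Let $1\leq s\leq d$, and let $X,Z_0,\ldots,Z_m$ be closed subsets of $\Spec(S)$. Assume that $\dim(X)=d$, that $\dim(Z_0)=d-s$, and that $Z_k$ is regular of dimension $b_k<d-s$ for $k\geq 1$. If
\begin{equation}\label{eq truncation}
L(X)^{<d}\cong\Big(\bigoplus_{k=0}^m L(Z_k)[s]\Big)^{<d}
\end{equation}
in the derived category of $S$-modules, then
\[
\rl(X)=\sh^s\rl(Z_0)+\sum_{k=1}^m T^{s-1}_{d-s+1,\,b_k}.
\]
\end{lemma}
\begin{proof}
The right-hand side of \eqref{eq truncation} is the direct sum of $L(Z_0)^{<d-s}[s]$ and of the complexes $L(Z_k)[s]$ for $k\geq1$. Since $T^{s-1}_{d-s+1,b_k}=e_{d-s+1,d}+e_{b_k,b_k+s}$, taking cohomology gives the formula in the columns $j<d$.

For the last column, apply $\RR\Gamma_\m$ to the triangle $L^d(X)[d]\to L(X)\to L(X)^{<d}$. Since $\RR\Gamma_\m L(X)=E$ and $\varepsilon_X$ is surjective, we get
\[
\rl(X)_{i,d}=\rho\big(H^{i-d-1}_\m(L(X)^{<d})\big)\quad\text{ for all } i .
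\]
By the same formula for $Z_0$, the summand $L(Z_0)^{<d-s}[s]$ contributes $\rl(Z_0)_{i,d-s}$ to this number. Each other summand has $\RR\Gamma_\m L(Z_k)[s]=E[s]$, so it contributes $1$ if $i=d-s+1$, and $0$ otherwise.
\end{proof}

\section{Decomposition of Lyubeznik tables}\label{Section decomposition}

In this section $\kk$ is any field, and we write $\lambda(\Delta)$ for the Lyubeznik table of the Stanley-Reisner ring $\kk[\Delta]$. If $R$ is a standard graded $\kk$-algebra and $x$ is a new variable, then
\begin{equation}\label{eq variable}
\lambda_{i+1,j+1}(R[x])=\lambda_{i,j}(R)\quad\text{ for all } i,j\in\ZZ .
\end{equation}
Indeed, if $R=S/I$ with $S$ a polynomial ring, then $H^{i+1}_{(\m,x)}(H^u_I(S)[x])\cong H^i_\m(H^u_I(S))\otimes_\kk H^1_{(x)}(\kk[x])$. We start by realizing a single elementary table.

\begin{lemma}\label{lemma block}
Let $q\geq 0$ and $0\leq b\leq a-2$. Let $\Gamma$ be a triangulation of the product of a $q$-sphere and an $(a-b-1)$-ball, and let $\Delta^q_{a,b}$ be the join of $\Gamma$ and a simplex with $b$ vertices. Then $\kk[\Delta^q_{a,b}]$ has dimension $a+q$, and $\rl(\Delta^q_{a,b})=T^q_{a,b}$.
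\end{lemma}
\begin{proof}
By \eqref{eq variable} we may assume that $b=0$. The ring $\kk[\Gamma]$ has dimension $c=a+q\geq q+2$. Since $\Gamma$ is a manifold with boundary, Hochster's formula \cite[Theorem 5.3.8]{BH} shows that, for $j<c$, the module $H^j_\m(\kk[\Gamma])$ is $\widetilde H^{j-1}(\Gamma;\kk)$, placed in degree zero. This is $\kk$ for $j=q+1$, and zero otherwise. By local duality and \eqref{eq Yanagawa}, the only non-zero entry of $\lambda(\Gamma)$ outside the last column is $\lambda_{0,q+1}=1$.

Every elementary table has an entry outside the last column. So, by Proposition \ref{prop necessary}, $\rl(\Gamma)$ is a single elementary table, with one entry at $(0,q+1)$ and the other in column $c$. This table is $T^q_{a,0}$.
\end{proof}

\begin{lemma}\label{lemma gluing}
Let $\Delta_1,\Delta_2$ be simplicial complexes with $\dim\kk[\Delta_2]=c\geq 2$. Assume that $\Delta_1\cap\Delta_2$ is a simplex $H$ with $c-1$ vertices, and that for $k=1,2$ there is a simplex $G_k$ with $c$ vertices such that $H\subseteq G_k\subseteq\Delta_k$. Then
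\[
\lambda(\Delta_1\cup\Delta_2)=\lambda(\Delta_1)+\lambda(\Delta_2)-e_{c,c}.
\]
\end{lemma}
\begin{proof}
Let $S$ be the power series ring over $\kk$ on the vertices of $\Delta=\Delta_1\cup\Delta_2$. We identify subcomplexes of $\Delta$ with closed subsets of $\Spec(S)$. The module $L^j(H)$ vanishes for $j\neq c-1$, and the maps $L^{c-1}(H)\to L^{c-1}(\Delta_k)$ factor through $L^{c-1}(G_k)=0$. Hence the Mayer-Vietoris sequence gives $L^j(\Delta)\cong L^j(\Delta_1)\oplus L^j(\Delta_2)$ for $j\neq c$, and an exact sequence
\[
0\to L^c(\Delta_1)\oplus L^c(\Delta_2)\to L^c(\Delta)\to L^{c-1}(H)\to 0 .
\]
The only non-zero local cohomology module of the last term is $H^{c-1}_\m(L^{c-1}(H))\cong E$. It is therefore enough to prove that the connecting map
\[
\delta\colon E\to H^c_\m(L^c(\Delta_1))\oplus H^c_\m(L^c(\Delta_2))
\]
is injective.

Let $\delta'=(\delta'_1,\delta'_2)$ be the analogous map for $G_1\cup G_2$. This union is a complete intersection of dimension $c$, so $H^{c-1}_\m(L^c(G_1\cup G_2))=0$ and $\delta'$ is injective. The image of $\delta'$ maps to zero in $H^c_\m(L^c(G_1\cup G_2))$, whence $\varepsilon_{G_1}\delta'_1=\pm\,\varepsilon_{G_2}\delta'_2$. As the maps $\varepsilon_{G_k}$ are isomorphisms, $\delta_1'$ and $\delta_2'$ have the same kernel, and so both are injective. By naturality, the second component $\delta_2$ of $\delta$ satisfies $\varepsilon_{\Delta_2}\delta_2=\varepsilon_{G_2}\delta'_2$. Thus $\delta$ is injective.
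\end{proof}

\begin{theorem}\label{thm decomposition}
A table $\lambda$ is the Lyubeznik table of a $d$-dimensional local ring containing a field if and only if $\lambda-e_{d,d}$ is a sum of elementary tables of size $d$. In this case there is a simplicial complex $\Delta$ such that $\dim\kk[\Delta]=d$ and $\lambda(\kk[\Delta])=\lambda$ for every field $\kk$.
\end{theorem}
\begin{proof}
One implication is Proposition \ref{prop necessary}. For the other, start from a simplex $G$ with $d$ vertices, whose table is $e_{d,d}$. For each summand $T^q_{a,b}$ of $\lambda-e_{d,d}$, take a copy of $\Delta^q_{a,b}$ on new vertices, and choose one of its facets. This facet has $a+q\leq d$ vertices. Identify $a+q-1$ of them with distinct vertices of $G$. By Lemmas \ref{lemma block} and \ref{lemma gluing}, this step adds $T^q_{a,b}$ to the table. It does not change the dimension, and it does not involve the field.
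\end{proof}

\subsection{Supporting hyperplanes}
For a table $A=(a_{i,j})$ of size $d$, consider the partial sums along its diagonals, and their partial Euler characteristics:
\[
\sigma_q(c)=\sum_{j\leq c}a_{j-q,j},\qquad \chi_q=\sum_{u=0}^{q-1}(-1)^{q-1-u}\sigma_u(d).
\]
Thus $\chi_0=0$ and $\chi_q+\chi_{q+1}=\sigma_q(d)$.

\begin{theorem}\label{thm hyperplanes}
A table $A$ of size $d$ with integer entries is a sum of elementary tables if and only if its entries are non-negative and
\begin{equation}\label{eq inequalities}
\sigma_q(c)\leq\chi_q+\sigma_{q+1}(c-1)\qquad\text{ for all } 0\leq q\leq d+1 \text{ and } -1\leq c\leq d .
\end{equation}
Moreover, the $\binom{d+1}{3}$ elementary tables span the extremal rays of the cone defined by these conditions.
\end{theorem}
\begin{proof}
For $A=T^u_{a,b}$ we have $\chi_{u+1}=1$, and $\chi_q=0$ for $q\neq u+1$. So \eqref{eq inequalities} is clear for $q\neq u$. For $q=u$ it holds because the entry on the diagonal $u+1$ lies in an earlier column than the entry on the diagonal $u$.

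Conversely, assume that the inequalities hold. Taking $c=-1$ gives $\chi_q\geq 0$ for all $q\leq d+1$. Taking $q=c=d$ then gives $\chi_{d+1}=0$. Regard each entry $a_{i,j}$ as a set of $a_{i,j}$ units, and list the $\chi_q+\chi_{q+1}$ units of the $q$-th diagonal by increasing column. For $1\leq v\leq\chi_{q+1}$, pair the $(\chi_q+v)$-th unit of the diagonal $q$ with the $v$-th unit of the diagonal $q+1$. Since $\chi_0=\chi_{d+1}=0$, every unit is used exactly once.

Suppose that the first unit of such a pair lies in column $c$. Then $\sigma_q(c)\geq\chi_q+v$, so $\sigma_{q+1}(c-1)\geq v$ by \eqref{eq inequalities}. Hence the second unit lies in a column $c'<c$, and the pair forms the elementary table $T^q_{c-q,\,c'-q-1}$.

By clearing denominators, we see that the elementary tables generate the rational cone. They are indexed by the triples $q<b+q+1<a+q$ in $\{0,\ldots,d\}$. Each of them is extremal, since its support does not contain the support of any other.
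\end{proof}

\begin{example}
For $d=3$, the Lyubeznik tables are exactly the tables of non-negative integers of the form
\[
\begin{bmatrix}0&\alpha+\beta&\eta&0\\ &0&\gamma&0\\ &&\alpha&\eta\\ &&&1+\beta+\gamma\end{bmatrix}
=e_{3,3}+\alpha T^0_{2,0}+\beta T^0_{3,0}+\gamma T^0_{3,1}+\eta T^1_{2,0},
\]
with $\alpha,\beta,\gamma,\eta\in\ZZ_{\geq0}$. For $d\geq 4$ decompositions need not be unique, since $T^0_{3,0}+T^0_{4,1}=T^0_{3,1}+T^0_{4,0}$.
\end{example}

\section{E-depth and Serre's conditions}\label{Section Edepth}

Let $S$ be a regular local ring or a standard graded polynomial ring, of dimension $n$, and let $0\leq t\leq n$. Following \cite{CDS}, a finitely generated (graded) $S$-module $M$ has \emph{E-depth at least $t$} if $\depth\Ext^{n-j}_S(M,S)\geq\min\{t,j\}$ for all $j$. Modules of E-depth $n$ are the sequentially Cohen-Macaulay ones.

\begin{theorem}\label{thm Edepth}
Let $\lambda$ be a Lyubeznik table of size $d$, and let $0\leq t\leq d$. The following are equivalent:
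\begin{enumerate}[(a)]
\item $\lambda=\lambda(S/I)$, where $S$ is a regular local ring of positive characteristic and $S/I$ has E-depth at least $t$.
\item $\lambda_{i,j}=0$ for all $i<t$.
\item Over every field, $\lambda$ is the table of a Stanley-Reisner ring of E-depth at least $t$.
\end{enumerate}
\end{theorem}
\begin{proof}
Assume (a). We argue as \cite{AM} does for sequentially Cohen-Macaulay rings. The module $H^{n-j}_I(S)$ is a direct limit of Frobenius pullbacks of $\Ext^{n-j}_S(S/I,S)$, and these all have the same depth. Hence $\lambda_{i,j}=0$ for $i<\min\{t,j\}$. Every summand $T^q_{a,b}$ of $\lambda-e_{d,d}$ must then have $b\geq t$, which gives (b).

Assume (b). Again all summands have $b\geq t$. Replace each $T^q_{a,b}$ by $T^q_{a-t,b-t}$, and realize the resulting table of size $d-t$ by a Stanley-Reisner ring $R$. By \eqref{eq variable}, the ring $R[x_1,\ldots,x_t]$ has table $\lambda$. The new variables form a regular sequence on each of its non-zero $\Ext$ modules, so (c) holds. Finally, (c) implies (a) by localization.
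\end{proof}

For the rest of the article, $\kk$ is $\CC$ or an algebraically closed field of characteristic $p>0$. Any finite collection of Stanley-Reisner schemes embeds in a common affine space, with the origins identified. So Theorem \ref{thm decomposition} has the following consequence.

\begin{lemma}\label{lemma data}
Let $s\geq 1$, and let $\lambda\neq e_{d,d}$ be a Lyubeznik table of size $d$ that satisfies $(V_s)$. Then $d>s$, and there are reduced closed subschemes $Z_0,\ldots,Z_m$ of an affine space, all containing the origin, with the following properties. The scheme $Z_0$ has dimension $d-s$, the scheme $Z_k$ is a linear space of dimension $b_k<d-s$ for $k\geq1$, and at the origin
\[
\lambda-e_{d,d}=\sh^s\rl(Z_0)+\sum_{k=1}^mT^{s-1}_{d-s+1,\,b_k}.
\]
\end{lemma}
\begin{proof}
Let $T^q_{a,b}$ be a summand of $\lambda-e_{d,d}$. Its entry on the diagonal $q+1$ is outside the last column, so $q\geq s-1$ by $(V_s)$. In particular $d\geq q+2>s$. If $q=s-1$, then its other entry must be in the last column, so $a=d-s+1$. If $q\geq s$, then $T^q_{a,b}=\sh^sT^{q-s}_{a,b}$, and $T^{q-s}_{a,b}$ has size $d-s$. We choose $Z_0$ to realize the sum of the latter tables.
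\end{proof}

In view of Lemma \ref{lemma shift}, our task is now to construct $X$ satisfying \eqref{eq truncation} for these $Z_k$. We do this first for $s=1$.

\begin{lemma}\label{lemma fiber product}
Let $B$ be a geometric complete intersection of dimension $d$. Let $Z_k=\Spec(B/I_k)$, for $0\leq k\leq m$, be non-empty closed subschemes of dimension less than $d$, and let
\[
R=\{(f,f_0,\ldots,f_m)\in B^{m+2}\mid f_k-f\in I_k\text{ for all }k\}.
\]
Then $R$ is a geometric local ring, equidimensional of dimension $d$, and it satisfies $(S_1)$. The completion of $X=\Spec(R)$ satisfies \eqref{eq truncation} with $s=1$. If $m=0$ and $B/I_0$ is equidimensional of dimension $d-1$ and satisfies $(S_r)$, then $R$ satisfies $(S_{r+1})$.
\end{lemma}
\begin{proof}
The ring $R$ is local, finite over $B$, and contained in $B^{m+2}$. This gives the first assertion. The scheme $X$ is the union of copies $Y,Y_0,\ldots,Y_m$ of $\Spec(B)$, where $Y\cap Y_k=Z_k$ and $X\smallsetminus Y$ is the disjoint union of the open sets $Y_k\smallsetminus Z_k$. Complete $R$, and write it as a quotient of a power series ring. If $C_k$ denotes local cohomology with support in the locally closed set $Y_k\smallsetminus Z_k$, shifted as in the definition of $L$, we have triangles
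\[
L(Y)\to L(X)\to\bigoplus_kC_k,\qquad L(Y_k)\to C_k\to L(Z_k)[1].
\]
The complexes $L(Y)$ and $L(Y_k)$ are concentrated in degree $-d$. So $L(X)\to\bigoplus_kL(Z_k)[1]$ is an isomorphism on $H^{-j}$ for all $j<d$.

For the last assertion, consider the exact sequence $0\to R\to B^2\to B/I_0\to0$, and let $\p$ be a prime of $B$. If $\p\notin Z_0$, then $R_\p=B_\p^2$ is Cohen-Macaulay. If $\p\in Z_0$, then $R_\p$ is local of dimension $h=\dim(B/I_0)_\p+1$, and $\depth R_\p\geq\min\{r,h-1\}+1$.
\end{proof}

\begin{theorem}\label{thm Serre}
Let $r\geq 1$. Set $s=r$ if $\kk$ has positive characteristic, and $s=\min\{r,3\}$ if $\kk=\CC$. A Lyubeznik table is the table of an equidimensional geometric local ring satisfying $(S_r)$ if and only if it satisfies $(V_s)$.
\end{theorem}
\begin{proof}
Let $R=S/I$ be such a ring, of dimension $d$, with $S$ a geometric regular local ring of dimension $n$. For a prime $\p\supseteq I$, we have $H^u_I(S)_\p=0$ for $u>\dim S_\p-\depth R_\p$ in positive characteristic \cite[III.4]{PS}. In characteristic zero the same holds for $u>\dim S_\p-\min\{\depth R_\p,3\}$, by \cite{Ogu,DT} (see also \cite{Var}). Suppose that $j<d$ and that $\p$ is in the support of $H^{n-j}_I(S)$. Setting $a=\dim S/\p$, we get $j-a\geq\min\{s,d-a\}$, and therefore $j-a\geq s$. So this support has dimension at most $j-s$, and $(V_s)$ follows from Grothendieck's vanishing theorem.

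For the converse we may assume that $\lambda\neq e_{d,d}$. We show by induction on $r$, in any characteristic, that a table satisfying $(V_r)$ comes from an equidimensional ring with $(S_r)$. For $r=1$, take $Z_0,\ldots,Z_m$ from Lemma \ref{lemma data}, choose a complete intersection of dimension $d$ that contains them, and apply Lemmas \ref{lemma fiber product} and \ref{lemma shift}. For $r\geq2$, all summands of $\lambda-e_{d,d}$ have $q\geq1$. Thus $\lambda-e_{d,d}=\sh(\lambda'-e_{d-1,d-1})$, where $\lambda'$ is a Lyubeznik table of size $d-1$ that satisfies $(V_{r-1})$. By induction, $\lambda'$ comes from an equidimensional ring with $(S_{r-1})$. Write it as $B/I_0$, with $B$ a complete intersection of dimension $d$, and apply the same two lemmas with $m=0$.

The remaining case, $\kk=\CC$ and $r>3$, follows from Theorem \ref{thm domains}(3), whose proof uses only the necessity part of the present theorem.
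\end{proof}

\section{Lyubeznik tables of domains}\label{Section domains}

To construct domains we use the description of local cohomology by perverse sheaves, as in \cite{GLS,BB,RSW}. If $\kk=\CC$, let $\Lambda=\CC$ and use the classical topology. In characteristic $p$, let $\Lambda=\FF_p$ and use the \'etale topology. In both cases the derived category of constructible $\Lambda$-sheaves has a middle perverse $t$-structure \cite{BBD,Gab}, for which pushforward along a finite map is exact. We write $\pD^{\geq d}$, $\pH^j$ and $\ptau_{<d}$ for the associated subcategories, cohomology and truncations. We write $\Lambda_Z$ for the constant sheaf on a locally closed subset $Z$, extended by zero.

Let $P$ be a smooth variety of dimension $n$. The Riemann-Hilbert correspondence is an anti-equivalence from the bounded derived category of regular holonomic $\mathcal D_P$-modules \cite[Chapter 7]{HTT}, or of locally finitely generated unit $\OO_{F,P}$-modules \cite[Section 11]{EK}, to the constructible derived category. It takes the standard $t$-structure to the perverse one, and it takes $\RR\Gamma_Z(\OO_P)[n]$ to $\Lambda_Z$ for every closed subset $Z$. We use two consequences.
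\begin{enumerate}[(i)]
\item If $Z$ is a local complete intersection of pure dimension $c$, then $\Lambda_Z[c]$ is perverse.
\item Let $X$ be an affine scheme of finite type over $\kk$, with closed subschemes $Z_k$ through a closed point $x$. If
\begin{equation}\label{eq perverse}
\ptau_{<d}\,\Lambda_X\cong\ptau_{<d}\bigoplus_k\Lambda_{Z_k}[-s],
\end{equation}
then \eqref{eq truncation} holds for the completions at $x$.
\end{enumerate}
We also need the following form of Bertini's theorem.

\begin{lemma}\label{lemma Bertini}
Let $W$ be a smooth quasi-projective variety of dimension $d+c$, let $D\subseteq W$ be a reduced closed subscheme of dimension less than $d$, and let $\mathcal L$ be a line bundle. Let $U\subseteq H^0(\mathcal I_D\otimes\mathcal L)$ be a finite dimensional subspace that generates $\mathcal I_D\otimes\mathcal L$ and defines an unramified morphism on $W\smallsetminus D$. For general $F_1,\ldots,F_c\in U$, each $V(F_1,\ldots,F_u)$ is a local complete intersection of pure dimension $d+c-u$, and $Y=V(F_1,\ldots,F_c)$ is normal.
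\end{lemma}
\begin{proof}
By Bertini's theorem for unramified morphisms, $V(F_1,\ldots,F_u)$ is smooth of the expected dimension outside $D$. Since $\dim D<d$, it has the expected dimension everywhere. On each $(d-1)$-dimensional component of $D$, choose a smooth closed point of $D$. At this point $U$ surjects onto the conormal space of $D$, which has dimension $c+1$, so $Y$ is smooth there. Thus $Y$ is Cohen-Macaulay and regular in codimension one.
\end{proof}

The next proposition is the main construction. Contractions inside a general complete intersection containing a given variety were used by Koll\'ar \cite{Kol} to prescribe the links of singularities. Here we contract families of rational curves, and the subsets $Z_k$ are the loci over which the fibers acquire cohomology.

\begin{proposition}\label{prop contraction}
Let $s=2$, or let $s=3$ and $\kk=\CC$. Let $d>s$, and let $Z_0,\ldots,Z_m$ be reduced closed subschemes of an affine space $\Aff^N$, all containing the origin and of dimension at most $d-s$. There exist a normal affine scheme $X$ of finite type and pure dimension $d$, and closed immersions $Z_k\to X$ that send the origin to the same point, such that \eqref{eq perverse} holds. If $s=3$, then $X$ can be chosen to be Cohen-Macaulay.
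\end{proposition}
\begin{proof}
We are free to enlarge $\Aff^N$, and we assume that $N\geq d$.

\smallskip
\emph{Step 1: a configuration of curves.} We choose a smooth surface $\Sigma$, a projective morphism $\Sigma\to\Aff^1$ with one-dimensional fibers, and a connected nodal curve $C=C_0\cup\dots\cup C_m$ in the fiber over $0$. All irreducible components $\Gamma$ of $C$ will be copies of $\PP^1$. To each of them we attach a reduced closed subscheme $Z_\Gamma\subseteq\Aff^N$ that contains the origin and has dimension at most $d-2$.

If $s=3$, let $\Sigma$ be the blow-up of $\Aff^1\times\PP^1$ at $m$ distinct points over $0$. Let $C_0,\ldots,C_m$ be the components of the fiber over $0$, and set $Z_{C_k}=Z_k$. The dual graph of $C$ is a tree, and $H^1(\Sigma,\OO_\Sigma)=0$.

If $s=2$, take general lines $C_0',\ldots,C_m'$ and general conics $C''_0,\ldots,C''_m$ in $\PP^2$. Blow up all their intersection points, except those of $C_k'\cap C_k''$ and of $C_0'\cap C_k'$. We keep the same names for the strict transforms, and we set $C_k=C_k'\cup C_k''$. The cycles of the dual graph of $C$ are then the $m+1$ disjoint two-gons given by the $C_k$. Choose a very ample divisor containing $C$, and consider the pencil that it spans with a general linearly equivalent divisor. The base points avoid the nodes of $C$, so resolving them does not change $C$. Removing one other fiber gives $\Sigma\to\Aff^1$.

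To define the $Z_\Gamma$ for $s=2$, choose a complete intersection $B_k\supseteq Z_k$ of dimension $d-2$, and generators $f_1,\ldots,f_v$ of the ideal of $Z_k$. In $\Aff^N\times\Aff^v$, let $Z_{C_k'}$ be $B_k\times\{0\}$ and let $Z_{C_k''}$ be the graph of $(f_1,\ldots,f_v)$ over $B_k$, both with the reduced structure. After enlarging $N$, we have $Z_{C_k'}\cap Z_{C_k''}=Z_k$ as subsets of $\Aff^N$. By (i), each $\Lambda_{Z_\Gamma}[d-2]$ is perverse.

\smallskip
\emph{Step 2: a complete intersection.} Let $W=\Aff^N\times\Sigma$, let $g\colon W\to\Aff^{N+1}$ be the induced projective morphism, and set
\[
D=\bigcup_\Gamma Z_\Gamma\times\Gamma,\qquad c=N+2-d\geq 2 .
\]
Note that $\dim D<d$. Choose a very ample line bundle $\mathcal M$ on $W$ and finite dimensional spaces $U_1\subseteq H^0(\mathcal I_D\otimes\mathcal M)$ and $U_2\subseteq H^0(\mathcal M)$, such that $U_1$ generates $\mathcal I_D\otimes\mathcal M$ and $U_2$ defines an immersion. By Serre vanishing, we can fix $\ell>N$ such that $\mathcal L=\mathcal M^{\ell+1}$ satisfies $H^1(W,\omega_W\otimes\mathcal L^c)=0$. Lemma \ref{lemma Bertini} applies to the span $U$ of $U_1U_2^\ell$. It gives a normal local complete intersection $Y=V(F_1,\ldots,F_c)\supseteq D$ of pure dimension $d$.

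Any $\ell+1$ distinct points of $W\smallsetminus D$ impose independent conditions on $U$. The $(\ell+1)$-tuples of such points in a common fiber of $g$ form a variety of dimension at most $N+\ell+2$, and $N+\ell+2<c(\ell+1)$. Hence, for general $F_1,\ldots,F_c$, each fiber of $g$ contains at most $\ell$ points of $Y\smallsetminus D$.

\smallskip
\emph{Step 3: the contraction.} Let $\pi\colon Y\to X=\Spec H^0(Y,\OO_Y)$ be the Stein factorization of $g|_Y$. Then $X$ is normal and finite over $\Aff^{N+1}$. By Step 2, the fibers of $\pi$ are the points of $Y\smallsetminus D$, and the connected components of the curves
\[
\bigcup_{\Gamma\,:\,z\in Z_\Gamma}\{z\}\times\Gamma,\qquad z\in\Aff^N .
\]
In particular, $X$ has pure dimension $d$. The restriction of $\pi$ to $Z_\Gamma\times\Gamma$ factors through a map $Z_\Gamma\to X$. This is a closed immersion, because its composition with $X\to\Aff^{N+1}$ is one. In the same way $Z_k\times C_k$ gives a closed immersion $Z_k\to X$. All these maps send the origin to the point $\pi(\{0\}\times C)$.

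Coherent sheaves on $W$ have no $H^2$, since $g$ has one-dimensional fibers and an affine target. As $\omega_Y$ is a quotient of $\omega_W\otimes\mathcal L^c$, it follows that $H^1(Y,\omega_Y)=0$, and so $\RR\pi_*\omega_Y=\pi_*\omega_Y$. Grothendieck duality now gives
\begin{equation}\label{eq duality}
\RR\pi_*\OO_Y\cong\RR\mathcal Hom_X(\pi_*\omega_Y[d],\omega_X^\bullet).
\end{equation}
If $s=3$, then $H^1(Y,\OO_Y)$ is a quotient of $H^1(W,\OO_W)=0$, so $\RR\pi_*\OO_Y=\OO_X$. Dualizing \eqref{eq duality} gives $\omega_X^\bullet\cong\pi_*\omega_Y[d]$. Therefore $X$ is Cohen-Macaulay in this case.

\smallskip
\emph{Step 4: we have $\RR\pi_*\Lambda_Y\in\pD^{\geq d}$.} Assume first that $\kk=\CC$. Since $X\to\Aff^{N+1}$ is finite, it suffices to prove the statement for $\RR g_*\Lambda_Y$. Let $Y_u=V(F_1,\ldots,F_u)$, so that $Y_0=W$ and $Y_c=Y$. The fibers of $g$ are curves, so $\RR g_*\Lambda_W\in\pD^{\geq N+1}\subseteq\pD^{\geq d}$ by \cite[4.2.4]{BBD}. For $1\leq u\leq c$, the scheme $Y_{u-1}\smallsetminus Y_u$ is affine, and it is a local complete intersection of pure dimension at least $d+1$. By (i) and Artin's vanishing theorem \cite[4.1.2]{BBD}, we have $\RR g_*\Lambda_{Y_{u-1}\smallsetminus Y_u}\in\pD^{\geq d+1}$. The claim follows by induction on $u$ from the triangles
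\[
\RR g_*\Lambda_{Y_{u-1}\smallsetminus Y_u}\to\RR g_*\Lambda_{Y_{u-1}}\to\RR g_*\Lambda_{Y_u}.
\]

Now assume that $\kk$ has characteristic $p$. Let $y\in X$ be any point, and let $h=\dim\OO_{X,y}$. By \eqref{eq duality} and local duality, the local cohomology of $\RR\pi_*\OO_Y$ at $y$ is concentrated in degree $h$. This remains true over the strict henselization. By the Artin-Schreier sequence, the costalk of $\RR\pi_*\FF_p$ at $y$ has no cohomology in degrees less than $h=d-\dim\overline{\{y\}}$. This is the condition that defines $\pD^{\geq d}$.

\smallskip
\emph{Step 5: the fibers.} We have $\pi_*\Lambda_Y=\Lambda_X$, and we compute the higher direct images by proper base change. For a fiber of $\pi$, the group $H^1$ is that of its dual graph. The group $H^2$ has one generator for each one-dimensional component if $\kk=\CC$, and it vanishes in characteristic $p$. In all cases $H^{s-1}(C_k,\Lambda)\cong\Lambda$. It follows that restriction to the subschemes $Z_k\times C_k$ gives an isomorphism
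\[
R^{s-1}\pi_*\Lambda_Y\cong\bigoplus_k\Lambda_{Z_k},
\]
and that $R^1\pi_*\Lambda_Y=0$ if $s=3$. So the ordinary truncation $K=\tau_{\leq s-1}\RR\pi_*\Lambda_Y$ fits in a triangle
\begin{equation}\label{eq triangle}
\bigoplus_k\Lambda_{Z_k}[-s]\to\Lambda_X\to K .
\end{equation}
We have $K=\RR\pi_*\Lambda_Y$, unless $s=2$ and $\kk=\CC$. In that case $R^2\pi_*\Lambda_Y\cong\bigoplus_\Gamma\Lambda_{Z_\Gamma}$, and there is a triangle
\[
\bigoplus_\Gamma\Lambda_{Z_\Gamma}[-3]\to K\to\RR\pi_*\Lambda_Y,
\]
whose first term is in $\pD^{\geq d+1}$ by Step 1. By Step 4, we conclude that $K\in\pD^{\geq d}$ in all cases. Thus the first map of \eqref{eq triangle} is an isomorphism on $\pH^j$ for $j<d$, which proves \eqref{eq perverse}.
\end{proof}

\begin{theorem}\label{thm domains}
Let $\lambda$ be a Lyubeznik table of size $d$.
\begin{enumerate}
\item It is the table of an analytically irreducible geometric local domain if and only if it satisfies $(V_1)$ and $\lambda_{d,d}=1$.
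\item It is the table of a normal geometric local domain if and only if it satisfies $(V_2)$.
\item If $\kk=\CC$, it is the table of a Cohen-Macaulay geometric local ring if and only if it satisfies $(V_3)$. In this case it is the table of a normal Cohen-Macaulay geometric local domain.
\end{enumerate}
\end{theorem}
\begin{proof}
The conditions $(V_s)$ are necessary by the first part of the proof of Theorem \ref{thm Serre}. A complete domain with algebraically closed residue field has a connected Hochster-Huneke graph, so it has $\lambda_{d,d}=1$ by \cite{Zha}.

For sufficiency, we may assume that $\lambda\neq e_{d,d}$. To prove (2) and (3), apply Proposition \ref{prop contraction} to the subschemes given by Lemma \ref{lemma data}, with $s=2$ and $s=3$ respectively. Let $R$ be the local ring of $X$ at the image of the origin. By (ii) and Lemma \ref{lemma shift}, we have $\lambda(R)=\lambda$.

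For (1) we use a pinching construction; compare \cite{Wan}. The main diagonal of $\lambda-e_{d,d}$ vanishes, so all its summands have $q\geq1$. Hence $\lambda-e_{d,d}=\sh\rl(Z)$ for an affine Stanley-Reisner scheme $Z$ of dimension $d-1\geq2$. Choose a component $G$ of $Z$ of dimension $d-1$, and a coordinate hyperplane $H$ of $G$. Let $\widetilde Z$ be the Stanley-Reisner scheme made of two copies of $Z$ glued along $H$, and let $\widetilde Z\to Z$ be the map that identifies the two copies. By Lemma \ref{lemma Bertini}, $\widetilde Z$ is contained in a normal affine complete intersection $Y$ of dimension $d$. Set
\[
X=\Spec\big(\OO(Y)\times_{\OO(\widetilde Z)}\OO(Z)\big).
\]
This scheme is of finite type by the Artin-Tate lemma, and it contains $Z$. The natural map $\nu\colon Y\to X$ is finite, it is an isomorphism over $X\smallsetminus Z$, and it restricts to $\widetilde Z\to Z$ over $Z$. The origin $x\in Z$ has a single preimage $y$. So $\widehat\OO_{X,x}$ is a subring of the domain $\widehat\OO_{Y,y}$.

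Taking the difference of the two sheets gives an exact sequence
\[
0\to\Lambda_X\to\nu_*\Lambda_Y\to\Lambda_{Z\smallsetminus H}\to0 .
\]
The middle term is in $\pD^{\geq d}$ by (i), so $\ptau_{<d}\Lambda_X\cong\ptau_{<d}(\Lambda_{Z\smallsetminus H}[-1])$. The sheaf $\Lambda_H$ has perverse cohomology only in degree $d-2$, and the map $\pH^{d-2}(\Lambda_Z)\to\pH^{d-2}(\Lambda_H)$ factors through $\pH^{d-2}(\Lambda_G)=0$. Hence $\Lambda_{Z\smallsetminus H}\to\Lambda_Z$ is an isomorphism on $\pH^j$ for $j<d-1$. This proves \eqref{eq perverse} with $s=1$, $m=0$ and $Z_0=Z$. By (ii) and Lemma \ref{lemma shift}, we have $\lambda(\OO_{X,x})=\lambda$.
\end{proof}

In characteristic $p$, a Cohen-Macaulay ring of dimension $d$ satisfies $(V_d)$ by Theorem \ref{thm Serre}, and so its table is $e_{d,d}$ by Proposition \ref{prop necessary}. This completes the proof of Theorem \ref{THM C}.

\begin{example}
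Let $\kk=\CC$. In dimension four, the only elementary table that satisfies $(V_3)$ is $T^2_{2,0}=e_{2,4}+e_{0,3}$. It is the table $\rl$ of the ring defined by the $2\times2$ minors of a generic $2\times3$ matrix. In general, if $R$ is any local ring of dimension $d-3$ containing a field, then $e_{d,d}+\sh^3\rl(R)$ is the Lyubeznik table of a normal Cohen-Macaulay domain of dimension $d$.
\end{example}

\end{document}
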